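\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\DeclareMathOperator{\Tr}{Tr}

\title{Norming linear systems and Cauchy--Schwarz folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of linear equations over $\F_q$ whose solution counts
define norms, as the equations of a cube define the Gowers norms. Cho,
Conlon, Lee, Skokan, and Versteegen asked which systems are norming or
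weakly norming, and classified the weakly norming systems of rank at most
two. We answer their question in every rank when $q$ is even. A system is
weakly norming exactly when a sequence of reflections folds all of its
variables onto one, and it is norming exactly when these reflections can be
chosen without fixed variables. In particular, both properties are
decidable, and every such norm comes from iterating the Cauchy--Schwarz
inequality. For odd $q$, we prove that the reflections must act
transitively, and we obtain the same characterization under a rigidity
assumption. For every $q$, we also characterize the systems whose solution
count is nonnegative on all real functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gowers norms, graph norms and norming systems}

The uniformity norms introduced by Gowers~\cite{Gowers} are a basic measure
of pseudorandomness in additive combinatorics. For a real function $f$ on
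a finite abelian group, the first of them is given by
\[
 \|f\|_{U^2}^4=\E_{x_1-x_2+x_3-x_4=0}\,f(x_1)f(x_2)f(x_3)f(x_4),
\]
and the higher ones are averages over the solutions of larger linear
systems. Their triangle inequalities are proved by applying the
Cauchy--Schwarz inequality several times.

One can form such an average for any system. Let $L$ be a homogeneous linear
system over $\F_q$ in $k$ variables. Throughout, we assume that $L$ has a
nonzero equation and a nonzero solution. For $G=\F_q^n$ and $f:G\to\R$, put
\[
 t_L(f)=\E_{x\in G^k:\,Lx=0}\,f(x_1)\cdots f(x_k).
\]
The system is \emph{norming} if $|t_L(f)|^{1/k}$ is a norm for every $n$, and
\emph{weakly norming} if $t_L(|f|)^{1/k}$ is a norm for every $n$. These are
the arithmetic counterparts of the graph norms of Lov\'asz~\cite{Lovasz} and
Hatami~\cite{Hatami}. They were introduced by Cho, Conlon, Lee, Skokan, and
Versteegen, whose main question is the following.

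\begin{question}[{\cite[Question~1.1]{CCLSV}}]\label{q:main}
Which linear systems are norming or weakly norming?
\end{question}

Cho et al.\ showed that weakly norming systems are translation invariant,
Sidorenko, forcing, and variable-transitive. They constructed examples from
weakly norming hypergraphs and by subdivision, and they classified the
weakly norming systems with at most two equations. Recently,
\"Unal~\cite{Unal} used their structural results in determining which quantum
uniformity measures are norms. To our knowledge, no characterization was
known beyond rank two over any field.

\subsection{Folds and foldable systems}

We name the symmetry that permits one application of Cauchy--Schwarz. It is
modeled on the cut involutions of Conlon and Lee~\cite{CL}. Let
$C\subseteq\F_q^k$ be the solution space of $L$. For a map
$\phi:[k]\to[k]$, write $x\circ\phi=(x_{\phi(1)},\dots,x_{\phi(k)})$. An
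\emph{automorphism} of $L$ is a permutation $\gamma$ of $[k]$ such that
$x\circ\gamma\in C$ for all $x\in C$.

\begin{definition}[Fold]
Let $\tau\ne\mathrm{id}$ be an involution of $[k]$, and let $P$ consist of
one element from each $2$-cycle of $\tau$. The \emph{folding map} $\phi$
of $(\tau,P)$ sends $\tau j$ to $j$ for each $j\in P$ and fixes all other
elements. The pair $(\tau,P)$ is a \emph{fold} of $L$ if
\[
 x\circ\tau\in C\quad\text{and}\quad x\circ\phi\in C
 \qquad\text{for every }x\in C.
\]
The fold is \emph{stable} if $\tau$ has no fixed point.
\end{definition}

Thus one may overwrite half of any solution with the mirror image of the
other half and still have a solution. If $(\tau,P)$ is a fold, then so is
$(\tau,\tau P)$, and its folding map is $\tau\phi$.

\begin{definition}[Foldable and fold-transitive]
The system $L$ is \emph{foldable} if some composition of the folding maps
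of its folds is constant. It is \emph{fold-transitive} if the involutions of
its folds generate a transitive group on $[k]$. It is \emph{stably foldable},
respectively \emph{stably fold-transitive}, if the same holds using only
stable folds.
\end{definition}

For example, the variables of the $U^d$ system are indexed by $\{0,1\}^d$.
Setting one coordinate to $0$ is the folding map of a stable fold, and the
composition of these $d$ maps is constant. A folding map keeps each variable
in its $\tau$-orbit, so every foldable system is fold-transitive.

\subsection{Our Results}

\subsubsection{Systems in characteristic two}

Our main theorem answers Question~\ref{q:main} over $\F_2$ and all of its
finite extensions.

\begin{thm}\label{thm:main}
Let $q$ be even and let $L$ be a linear system over $\F_q$.
\begin{itemize}
 \item[(a)] $L$ is weakly norming if and only if it is foldable.
 \item[(b)] $L$ is norming if and only if it is stably foldable.
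\end{itemize}
\end{thm}

The norming properties involve all functions in all dimensions, whereas
foldability is a finite condition on the matrix. The theorem also says that
Gowers's method is complete: whenever the triangle inequality holds,
iterated Cauchy--Schwarz proves it.

\begin{cor}\label{cor:decide}
For even $q$, it is decidable whether a system over $\F_q$ is norming or
weakly norming. A positive answer has a certificate consisting of fewer than
$k^3$ folds.
\end{cor}

\subsubsection{Systems in arbitrary characteristic}

Only one step of the proof needs $q$ to be even. Call $L$ \emph{rigid} if,
for every fold $(\tau,P)$, the identity is the only automorphism that fixes
all variables outside $P$. This holds, for instance, if every nontrivial
automorphism moves more than half of the variables.

\begin{thm}\label{thm:general}
For every $q$ and every linear system $L$ over $\F_q$,
\begin{align*}
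 \text{foldable}&\ \Longrightarrow\ \text{weakly norming}
   \ \Longrightarrow\ \text{fold-transitive},\\
 \text{stably foldable}&\ \Longrightarrow\ \text{norming}
   \ \Longrightarrow\ \text{stably fold-transitive}.
\end{align*}
If $L$ is rigid, then the three conditions in each line are equivalent.
\end{thm}

This strengthens the variable-transitivity theorem of~\cite{CCLSV}, and it
answers Question~\ref{q:main} for rigid systems over every finite field.
Without rigidity, fold-transitivity is not sufficient; see
Section~\ref{sec:examples}. We have not been able to decide whether
Theorem~\ref{thm:main} holds for non-rigid systems when $q$ is odd.

\subsubsection{Positive systems}

Call $L$ \emph{positive} if $t_L(f)\ge0$ for every $n$ and every
$f:\F_q^n\to\R$. Our method also proves the arithmetic analogue of the
positive graph conjecture of Antol\'{\i}n Camarena, Cs\'oka, Hubai, Lippner,
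and Lov\'asz~\cite{positive}.

\begin{thm}\label{thm:positive}
A linear system over any finite field is positive if and only if it has a
stable fold.
\end{thm}

\subsection{Relation with earlier work on graph norms}

Our equality analysis for Theorem~\ref{thm:main} is in the spirit of the proof by Nie and
Wei~\cite{NW} that a weakly norming graph with a cycle has a strictly convex
density functional on nonnegative kernels. They combine convexity with the
weak H\"older inequality to force an equality. They then average over
auxiliary signs to obtain a sum of nonnegative terms indexed by the even
subgraphs, and a single term of this sum rules the equality out. In our
setting, a system that cannot be folded has an equality case in every
Cauchy--Schwarz step. We rule it out by a sign expansion whose terms are
indexed by a dual code, which takes the place of the space of even subgraphs.
In characteristic two, the signs are the characters of $G$.

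Several other ingredients have precedents. The sufficiency of folding is the
percolation argument of Conlon and Lee~\cite{CL}, who conjectured a
characterization of weakly norming graphs by cut involutions.
Coregliano~\cite{Coregliano} observed for graphs that failure of percolation
gives equality in Cauchy--Schwarz. Sidorenko~\cite{Sidorenko} and Lee and
Sch\"ulke~\cite{LSch} used first and second variations to obtain necessary
conditions for graph norms. Isolating one functional by tensor products goes
back to Hatami~\cite{Hatami} and Lee and Sidorenko~\cite{LSid}. The random
signs and phases in Lemma~\ref{lem:pairs} are used as
in~\cite{positive,CCLSV}. Finally, Lemma~\ref{lem:sign} is a version for
linear codes of the Messager--Miracle-Sol\'e inequality~\cite{MMS} for the
Ising model, proved with Ginibre's duplicate variables~\cite{Ginibre}. What
we need from it is its exact equality case.

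\subsection{Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:suff} shows that
folding gives norms. In Section~\ref{sec:folds}, we construct folds from
positivity, and deduce Theorem~\ref{thm:positive} and the necessity of
fold-transitivity. In Section~\ref{sec:char}, we analyze the equality case
and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}.
Section~\ref{sec:examples} contains two examples.

\section{Definitions, Notation, and Preliminaries}\label{sec:prelim}

\noindent\textbf{Solutions and decorated densities.}
The letter $G$ always denotes a space $\F_q^n$. For a subspace
$U\subseteq\F_q^I$, let $U(G)\subseteq G^I$ consist of the tuples that lie in
$U$ in each of the $n$ coordinates. A \emph{decoration} is a tuple
$\bff=(f_1,\dots,f_k)$ of functions on $G$, and its density is
\[
 t(\bff)=\E_{x\in C(G)}\prod_{j=1}^kf_j(x_j).
\]
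We write $t(f)=t(f,\dots,f)=t_L(f)$. With
$(f\otimes g)(x,y)=f(x)g(y)$ taken entrywise, we have
$t(\bff\otimes\bfg)=t(\bff)t(\bfg)$. In particular, tensoring with the
constant function $1$ increases $n$ without changing any density.

For $i\ne j$, let $K_{ij}=K_{ij}(a,w)$ be the density of the decoration with
$a$ at $i$ and $j$, and $w$ everywhere else. Then $K_{ij}=K_{ji}$, and
$K_{\gamma i,\gamma j}=K_{ij}$ for every automorphism $\gamma$.

A \emph{universal solution} is a tuple $v\in C(G)$, with $n=\dim C$, whose
$n$ coordinates form a basis of $C$. Every $x\in C$ is the image of $v$ under
a linear functional on $G$. Hence $v\circ\phi\in C(G)$ implies
$x\circ\phi\in C$ for all $x\in C$.

\medskip
\noindent\textbf{H\"older inequality and convexity.}
The following is the only result on norming systems that we quote.

\begin{lem}[{\cite[Propositions~2.1 and~2.2]{CCLSV}}]\label{lem:holder}
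If $L$ is weakly norming, then $|t(\bff)|\le\prod_j|t(f_j)|^{1/k}$ for every
nonnegative decoration. If $L$ is norming, then this holds for every real
decoration.
\end{lem}

In the other direction, we use a standard normalization.

\begin{lem}\label{lem:convex}
Let $\Lambda$ be a real $m$-linear form, let $\Phi(g)=\Lambda(g,\dots,g)$,
and let $\mathcal K$ be a convex cone. Suppose that
\[
 |\Lambda(h_1,\dots,h_m)|\le\max\{|\Phi(g_1)|,|\Phi(g_2)|\}
\]
whenever $g_1,g_2\in\mathcal K$ and $h_1,\dots,h_m\in\{g_1,g_2\}$. Then
$|\Phi|^{1/m}$ is subadditive and $|\Phi|$ is convex on $\mathcal K$.
\end{lem}

\begin{proof}
Take $\alpha_s>|\Phi(g_s)|^{1/m}$ for $s=1,2$. By multilinearity,
$\Phi((g_1+g_2)/(\alpha_1+\alpha_2))$ is a convex combination of values of
$\Lambda$ with arguments in $\{g_1/\alpha_1,g_2/\alpha_2\}$. Its absolute value
is therefore at most $1$, which proves subadditivity. Being homogeneous,
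$|\Phi|^{1/m}$ is convex, and so is its $m$th power.
\end{proof}

\noindent\textbf{The two halves of a fold.}
Fix a fold $(\tau,P)$, and let $F$ be the set of fixed points of $\tau$. Write
a tuple as $x=(y,y',z)$, where $y_j=x_j$ and $y'_j=x_{\tau j}$ for $j\in P$,
and $z=x|_F$. Put
\[
 B=\{(y,z):(y,y,z)\in C\},\qquad N=\{d:(d,0,0)\in C\}.
\]
Folding $(d,0,0)$ shows that $N\times\{0\}\subseteq B$. We claim that
\begin{equation}\label{eq:split}
 C=\{(y,y+d,z):(y,z)\in B,\ d\in N\}.
\end{equation}
Indeed, if $(y,y',z)\in C$, then $(y,y,z)$ and $(y',y',z)$ lie in $C$, and
hence so does $(y'-y,0,0)$. The reverse inclusion holds because
$(0,d,0)=(d,0,0)\circ\tau$.

By~\eqref{eq:split}, a uniform element of $C(G)$ is obtained by choosing a
uniform coset $Z$ of $N(G)\times\{0\}$ in $B(G)$, and then two independent
uniform points $(y,z),(y',z)\in Z$. Since $z$ is determined by $Z$,
\begin{equation}\label{eq:gram}
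 t(\bff)=\E_Z\Bigl[\,\prod_{j\in F}f_j(z_j)\,
 \Bigl(\E_{(y,z)\in Z}\prod_{j\in P}f_j(y_j)\Bigr)
 \Bigl(\E_{(y,z)\in Z}\prod_{j\in P}f_{\tau j}(y_j)\Bigr)\Bigr].
\end{equation}

\section{Foldable Implies Weakly Norming}\label{sec:suff}

We begin with the sufficiency of the conditions in Theorem~\ref{thm:main},
which holds for every $q$.

\begin{prop}\label{prop:suff}
A foldable system is weakly norming, and a stably foldable system is norming.
\end{prop}

\begin{proof}
In the first case we use nonnegative functions and all folds. In the second
we use real functions and stable folds. In both cases the product over $F$
in~\eqref{eq:gram} is nonnegative, so Cauchy--Schwarz gives
\[
 t(\bff)^2\le t(\bff\circ\phi)\,t(\bff\circ\tau\phi).
\]
Fix $g_1,g_2$, and consider all decorations with entries in $\{g_1,g_2\}$. If
$\bff$ maximizes $|t|$ among them, then so does $\bff\circ\phi$. Repeating
this along a constant composition shows that the maximum is $|t(g_1)|$ or
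$|t(g_2)|$. Lemma~\ref{lem:convex} now gives the triangle inequality. In the
first case we also use $t(|f+g|)\le t(|f|+|g|)$.

It remains to check definiteness, which we do as in~\cite[Section~3]{CCLSV}.
Let $\rho$ be a composition of folding maps with constant value $i_0$. Since
$C\ne0$ and the automorphism group is transitive, some $x\in C$ has
$x_{i_0}\ne0$. As $x\circ\rho\in C$, all constant tuples are solutions. Thus
$t(|f|)>0$ whenever $f\ne0$.

In the stable case, suppose that $t(f)=0$. Choose a variable $i$ that occurs
in some equation, and let $u\in G$. Put $\lambda f$ at $i$ and $\one_{\{u\}}$
elsewhere. This decoration has density $\lambda f(u)/|C(G)|$. By the first
paragraph, its absolute value is at most $t(\one_{\{u\}})$ for every
$\lambda\in\R$. Hence $f(u)=0$.
\end{proof}

\section{Positivity and the Existence of Folds}\label{sec:folds}

In this section $q$ is arbitrary. We first extract a single nonnegative
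density from a nonnegative sum of densities. We then refine it until each
function occurs at most twice, at which point a fold can be read off.

\subsection{Positive patterns}

Fix a finite set of colors, each declared to be \emph{nonnegative},
\emph{real}, or \emph{complex}. An \emph{assignment} $\bff$ gives each color a
function of the declared type, all on the same space $G$. A \emph{pattern}
$c$ gives each variable a color and, if that color is complex, specifies
whether its function is conjugated there. Let $t_c(\bff)$ be the density of
the resulting decoration. Then
\[
 t_c(\bff\otimes\bfg)=t_c(\bff)t_c(\bfg),\qquad t_c(\one)=1,
\]
where $\one$ assigns the constant function $1$ to every color. A nonempty set
$\mathcal C$ of patterns is \emph{positive} if $\sum_{c\in\mathcal C}t_c(\bff)$
is real and nonnegative for every assignment on every $G$. A pattern $c$ is
positive if $\{c\}$ is.

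An assignment $\bfg$ is \emph{generic} if every $t_c(\bfg)$ is nonzero, and
$t_c(\bfg)=t_{c'}(\bfg)$ holds only when $t_c$ and $t_{c'}$ agree on all
assignments in all dimensions. For all sufficiently large $n$, generic
assignments are dense among the assignments on $\F_q^n$. Indeed, there are
finitely many patterns, and two functionals that differ in one dimension
differ in all larger ones. Thus we need only avoid the zero sets of finitely
many nonzero polynomials.

\begin{lem}\label{lem:dominant}
Let $\mathcal C$ be a positive set of patterns, let $\bfg$ be generic, and put
$r=\max_{c\in\mathcal C}|t_c(\bfg)|$. Then $\mathcal C$ contains a positive
pattern $c$ with $t_c(\bfg)=r$.
\end{lem}

\begin{proof}
For every assignment $\bff$, positivity at $\bfg^{\otimes m}\otimes\bff$ gives
\[
 S_m(\bff):=\sum_{c\in\mathcal C}\bigl(t_c(\bfg)/r\bigr)^mt_c(\bff)\ge0.
\]
For a complex number $\theta$ with $|\theta|=1$, let
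$\mathcal C_\theta=\{c\in\mathcal C:t_c(\bfg)=\theta r\}$. Summing geometric
series, we get
\begin{equation}\label{eq:cesaro}
 \lim_{M\to\infty}\frac1M\sum_{m=1}^M\theta^{-m}S_m(\bff)
 =\sum_{c\in\mathcal C_\theta}t_c(\bff).
\end{equation}
Taking $\bff=\one$ and using $S_m(\one)\ge0$ shows that
$|\mathcal C_\theta|\le|\mathcal C_1|$. Some $\mathcal C_\theta$ is nonempty,
so $\mathcal C_1$ is nonempty. By~\eqref{eq:cesaro} with $\theta=1$, the set
$\mathcal C_1$ is positive. By genericity all of its members have the same
functional, so each of them is positive.
\end{proof}

A \emph{class} of a pattern is the set of variables receiving a given color,
provided that this set is nonempty.

\begin{lem}\label{lem:refine}
Let $c_0$ be a positive pattern with no complex colors. There is a positive
pattern $c$ such that:
\begin{itemize}
 \item[(a)] every class of $c$ lies in a class of $c_0$, and variables with a
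 real color in $c_0$ have a real color in $c$;
 \item[(b)] every class of $c$ is a pair with a real color or a singleton
 with a nonnegative color.
\end{itemize}
\end{lem}

\begin{proof}
Among the positive patterns without complex colors that satisfy (a), choose
$c$ to maximize the number of classes plus the number of real classes. No
real class is a singleton, since assigning $-1$ to it and $1$ to the other
colors would give density $-1$. If (b) fails, there is therefore a class $Y$
with $|Y|\ge2$ that is not a real pair. For given functions on the other
classes, let $\Phi(h)\ge0$ be the density obtained by putting $h$ on $Y$.

Replace the color of $Y$ by two new colors of the same type. Let $\mathcal C$
consist of the $2^{|Y|}$ ways to color $Y$ with them, keeping $c$ elsewhere. If
the new colors receive $g_1,g_2$, then the sum over $\mathcal C$ is
$\Phi(g_1+g_2)$, so $\mathcal C$ is positive. For a generic $\bfg$, the
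pattern supplied by Lemma~\ref{lem:dominant} is constant on $Y$, by the
maximality of $c$. Consequently,
\[
 |t_{c'}(\bfg)|\le\max\{\Phi(g_1),\Phi(g_2)\}
 \qquad\text{for all }c'\in\mathcal C.
\]
By density this holds for all assignments in large dimension, and by tensoring
with $1$ it holds in every dimension. Lemma~\ref{lem:convex} shows that $\Phi$
is convex on the functions of the type of $Y$, whatever functions are
assigned to the other classes.

For $\{i,j\}\subseteq Y$, let $c_{ij}$ be obtained from $c$ by giving $i$ and
$j$ one new real color. Assign $a$ to this color and $h$ to the old color
of $Y$. If that color is nonnegative, assume first that $h>0$. Convexity gives
\[
 0\le\frac{d^2}{ds^2}\Phi(h+sa)\Big|_{s=0}
 =2\sum_{\{i,j\}\subseteq Y}t_{c_{ij}},
\]
and continuity removes the assumption $h>0$. Thus the set of patterns
$c_{ij}$ is positive, and by Lemma~\ref{lem:dominant} one of them is positive.
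It has more classes than $c$ if $|Y|\ge3$, and more real classes if $|Y|=2$.
Neither number has decreased, which contradicts maximality.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $c$ be a positive pattern as in Lemma~\ref{lem:refine}(b), with at least
one pair. Let $\tau$ be the involution whose $2$-cycles are the pairs of $c$.
Then $(\tau,P)$ is a fold for some $P$.
\end{lem}

\begin{proof}
We first show that $\tau$ is an automorphism. For each pair $s$, take a complex
function $a_s$ and an independent uniform point $\omega_s$ of the unit circle.
The real function $f_s=\omega_sa_s+\overline{\omega_sa_s}$ satisfies
\[
 \E_{\omega_s} f_s(x)f_s(y)=a_s(x)\overline{a_s(y)}+\overline{a_s(x)}a_s(y).
\]
Averaging $t_c\ge0$ therefore shows that the following set of patterns is
positive: give each pair its own complex color, conjugate exactly one member
of each pair, and keep the singletons as they are. By
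Lemma~\ref{lem:dominant}, one of these patterns is positive. In particular,
its density is always real.

Let $R$ be the set of unconjugated members of the pairs in this pattern, and
fix nonnegative functions on the singletons. Consider the two expressions
\[
 t\bigl(a_s\text{ on }R,\ \overline{b_s}\text{ on }\tau R\bigr)
 \quad\text{and}\quad
 t\bigl(\overline{b_s}\text{ on }R,\ a_s\text{ on }\tau R\bigr).
\]
Both are sesquilinear in each $(a_s,b_s)$. When $a_s=b_s$ for all $s$, they are
conjugate and real, and hence equal. Polarizing one pair at a time shows that
they are always equal. Taking all functions to be indicators of points, we
find that $x\in C$ if and only if $x\circ\tau\in C$.

Next we find $P$. Let $v$ be a universal solution. Assign $\one_{\{v_j\}}$ to
each singleton $\{j\}$, and also to each pair $\{j,\tau j\}$ with
$v_j=v_{\tau j}$. To every other pair $s=\{j,\tau j\}$, assign
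$\one_{\{v_j\}}+\varepsilon_s\one_{\{v_{\tau j}\}}$ with
$\varepsilon_s\in\{-1,1\}$. The density is nonnegative for all choices of
signs. It is positive when all signs are $1$, because $v$ contributes. Its
average over the signs is therefore positive. This average is the proportion
of $x\in C(G)$ such that
\[
 x_j=x_{\tau j}\in\{v_j,v_{\tau j}\}\qquad\text{for all }j\in[k].
\]
Fix such an $x$, and form $P$ by choosing from each pair an element $j$ with
$x_j=v_j$. The folding map $\phi$ of $(\tau,P)$ satisfies
$v\circ\phi=x\in C(G)$. Since $v$ is universal, $(\tau,P)$ is a fold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $L$ has a stable fold, then~\eqref{eq:gram} expresses $t(f)$ as an average
of squares. Conversely, if $L$ is positive, then so is the pattern with a
single real color. Lemma~\ref{lem:refine} turns it into a positive pattern
consisting only of pairs, and Lemma~\ref{lem:pairs} gives a stable fold.
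\end{proof}

\subsection{Folds across a cut}

For norming systems, the initial positive set of patterns comes from the
second variation of the H\"older inequality. Here $a$ is the function of a real
color and $w$ is that of a nonnegative color.

\begin{prop}\label{prop:cut}
Let $L$ be weakly norming, let $\varnothing\ne Y\subsetneq[k]$, and let $(a,w)$
be generic. There are a fold $(\tau,P)$ and an element $i\in Y\cap P$ with
$\tau i\notin Y$ such that
\[
 K_{i,\tau i}(a,w)=\max_{j\in Y,\ l\notin Y}|K_{jl}(a,w)|.
\]
If $L$ is norming, then the same conclusion holds with a stable fold.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:cut}
 X:=\sum_{j\in Y,\ l\notin Y}K_{jl}(b,h)\ge0
\end{equation}
for all real $b$ and all $h\ge0$, and for all real $h$ in the norming case. By
continuity, we may assume that $h>0$ in the first case and $h\ne0$ in the
second. Then $t(h)>0$. In the norming case, this holds because $t$ has no zero
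on the connected set $\R^G\setminus\{0\}$ and $t(1)=1$.

Let $U(s)$ be the density with $h+sb$ on $Y$ and $h$ elsewhere. Let $V(s)$ be
the density with $h$ on $Y$ and $h+sb$ elsewhere. Write $U_m,V_m$ for the
coefficients of $s^m$. Then
\[
 t(h+sb)=t(h)+(U_1+V_1)s+(U_2+V_2+X)s^2+O(s^3).
\]
With $\theta=|Y|/k$, Lemma~\ref{lem:holder} gives, for small $|s|$,
\[
 0<U(s)\le t(h+sb)^\theta t(h)^{1-\theta},\qquad
 0<V(s)\le t(h+sb)^{1-\theta}t(h)^\theta.
\]
Equality holds at $s=0$, so $U_1=\theta(U_1+V_1)$ and
$V_1=(1-\theta)(U_1+V_1)$. In particular, $U_1V_1\ge0$. Multiplying the two
inequalities yields
\[
 0\le t(h+sb)t(h)-U(s)V(s)=\bigl(t(h)X-U_1V_1\bigr)s^2+O(s^3),
\]
and~\eqref{eq:cut} follows.

Thus the patterns defining $K_{jl}$, for $j\in Y$ and $l\notin Y$, form a
positive set. Lemma~\ref{lem:dominant} gives $i\in Y$ and $l\notin Y$ such that
$K_{il}(a,w)$ attains the stated maximum and its pattern is positive. Apply
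Lemma~\ref{lem:refine}. The real pair $\{i,l\}$ remains a class, so
Lemma~\ref{lem:pairs} gives a fold with $\tau i=l$. Replacing $P$ by $\tau P$
if necessary, we have $i\in P$.

In the norming case, we declare both colors to be real. The assignment
$(a,w)$ is still generic, since a polynomial identity valid for nonnegative
functions is valid for real functions. The refined pattern now has no
singletons, so the fold is stable.
\end{proof}

\begin{cor}\label{cor:transitive}
A weakly norming system is fold-transitive, and a norming system is stably
fold-transitive.
\end{cor}

\begin{proof}
Otherwise, apply Proposition~\ref{prop:cut} with $Y$ an orbit of the group
generated by the relevant involutions.
\end{proof}

\section{Characterizing Norming Systems}\label{sec:char}

It remains to pass from transitivity to foldability. Throughout this section,
$\mathcal F$ is either the set of all folds of $L$ or the set of all its stable
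folds.

\subsection{The equality case}

For a fold $(\tau,P)$, functions $a,w$, and a coset $Z$ as
in~\eqref{eq:gram}, put
\[
 W(Z)=\prod_{l\in F}w(z_l),\qquad
 A_j(Z)=\E_{(y,z)\in Z}\Bigl[a(y_j)\prod_{l\in P\setminus\{j\}}w(y_l)\Bigr]
 \quad(j\in P).
\]
Then~\eqref{eq:gram} gives
\begin{equation}\label{eq:Kgram}
 K_{j,\tau l}=\E_Z\bigl[W(Z)A_j(Z)A_l(Z)\bigr]\qquad(j,l\in P).
\end{equation}

\begin{lem}\label{lem:equality}
Suppose that no composition of folding maps from $\mathcal F$ is constant.
Then there is a set $\varnothing\ne Y\subsetneq[k]$ with the following
property. Let $(\tau,P)\in\mathcal F$ and put
$\delta_j=\one_Y(j)-\one_Y(\tau j)$. For every $G$, every real $a$, and every
$w>0$,
\begin{equation}\label{eq:Azero}
 \sum_{j\in P}\delta_jA_j(Z)=0\qquad\text{for every coset }Z.
\end{equation}
In particular,
\begin{equation}\label{eq:Kzero}
 \sum_{j\in P}\delta_jK_{j,\tau i}(a,w)=0\qquad\text{for every }i\in P.
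\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal M$ be the monoid generated by the folding maps, and choose
$\rho\in\mathcal M$ with smallest image. This image has at least two elements;
let $i_0$ be one of them. For each $\mu\in\mathcal M$, the map $\rho\mu$ has
the same image as $\rho$. Hence the sets $(\rho\mu)^{-1}(i_0)$ are nonempty
proper subsets of $[k]$, and they form a family closed under taking preimages
by folding maps. Let $\mathcal Y$ be a minimal nonempty subfamily with this
closure property. We show that every $Y\in\mathcal Y$ works.

Fix $a$ and $w>0$, and define
\[
 Q(Y)=\sum_{j<l}K_{jl}\bigl(\one_Y(j)-\one_Y(l)\bigr)^2.
\]
For a fold in $\mathcal F$, put $Y^+=\phi^{-1}(Y)$ and
$Y^-=(\tau\phi)^{-1}(Y)$, and consider $2Q(Y)-Q(Y^+)-Q(Y^-)$. Since $K$ is
$\tau$-invariant, the contributions of pairs inside $P\cup F$ or
$\tau P\cup F$ cancel. Write $\alpha_j=\one_Y(j)$ and $\beta_j=\one_Y(\tau j)$.
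The remaining pairs contribute
\[
 \sum_{j,l\in P}K_{j,\tau l}
 \bigl(2(\alpha_j-\beta_l)^2-(\alpha_j-\alpha_l)^2-(\beta_j-\beta_l)^2\bigr)
 =2\sum_{j,l\in P}K_{j,\tau l}\delta_j\delta_l,
\]
where we used $K_{j,\tau l}=K_{l,\tau j}$. By~\eqref{eq:Kgram},
\begin{equation}\label{eq:gap}
 Q(Y)-\frac{Q(Y^+)+Q(Y^-)}2
 =\E_Z\Bigl[W(Z)\Bigl(\sum_{j\in P}\delta_jA_j(Z)\Bigr)^2\Bigr]\ge0.
\end{equation}
If $Y$ minimizes $Q$ on $\mathcal Y$, then so do $Y^+$ and $Y^-$. The minimizers
thus form a closed subfamily, and minimality shows that $Q$ is constant on
$\mathcal Y$. Therefore~\eqref{eq:gap} vanishes for every $Y\in\mathcal Y$.
Since $W(Z)>0$, this proves~\eqref{eq:Azero}. Together
with~\eqref{eq:Kgram}, it gives~\eqref{eq:Kzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implications are Proposition~\ref{prop:suff} and
Corollary~\ref{cor:transitive}. Suppose that $L$ is rigid and that the
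involutions from $\mathcal F$ generate a transitive group, but that no
composition of their folding maps is constant. Take $Y$ from
Lemma~\ref{lem:equality}. By transitivity, there are $(\tau,P)\in\mathcal F$
and $i\in P$ with $\delta_i\ne0$.

The identity~\eqref{eq:Azero} is polynomial in $w$, so it holds for all real
$w$. Let $v$ be a universal solution, let $Z$ be the coset containing
$(v|_P,v|_F)$, and take
\[
 a=\one_{\{v_i\}},\qquad w=\sum_{l\in P\setminus\{i\}}s_l\one_{\{v_l\}}.
\]
The coefficient of $\prod_ls_l$ in~\eqref{eq:Azero} gives
$\sum_\gamma\delta_{\gamma^{-1}(i)}=0$, where the sum runs over the permutations
$\gamma$ of $P$ with $(v|_P\circ\gamma,v|_F)\in Z$. The identity permutation
contributes $\delta_i\ne0$, so some other $\gamma$ occurs. Extend it to $[k]$
by fixing all variables outside $P$. Then $v\circ\gamma-v=(d,0,0)$ with
$d\in N(G)$, so $v\circ\gamma\in C(G)$. Thus $\gamma$ is an automorphism,
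contrary to rigidity.
\end{proof}

\subsection{A sign expansion in characteristic two}

For the rest of this section, $q$ is even. Let $\Tr:\F_q\to\F_2$ be the trace.
The characters $\chi_\xi(x)=(-1)^{\Tr(\xi\cdot x)}$ of $G$ take values in
$\{-1,1\}$, and we write $f=\sum_\xi\widehat f(\xi)\chi_\xi$. For a subspace
$U\subseteq\F_q^I$, averaging these signs gives
\begin{equation}\label{eq:poisson}
 \E_{x\in U(G)}\prod_{l\in I}f_l(x_l)
 =\sum_{\xi\in U^\perp(G)}\prod_{l\in I}\widehat{f_l}(\xi_l).
\end{equation}

Call $(a,w)$ \emph{ferromagnetic} if $w=e^J$ and $a=bw$, where all Fourier
coefficients of $J$ and $b$ are strictly positive. Such pairs form a nonempty
open set. The Fourier transform of a product is a convolution, so expanding
the exponential shows that $\widehat w$ and $\widehat a$ are strictly
positive. By~\eqref{eq:poisson}, every $K_{ij}(a,w)$ is positive.

Fix a fold $(\tau,P)$ with its spaces $B$ and $N$. Call $S\subseteq P$
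\emph{switchable} if $(\one_Sd,0)\in B$ for every $d\in N$, where $\one_Sd$ is
the entrywise product. The set $P$ is switchable. Since the characteristic is
two, the switchable sets form a group under symmetric difference.

If $S$ is switchable and $P_S=(P\setminus S)\cup\tau S$, then $(\tau,P_S)$ is
also a fold. Indeed, its folding map sends $(y,y+d,z)$ to
$(y+\one_Sd,y+\one_Sd,z)$, which lies in $C$.

We say that $i,j\in P$ are \emph{linked} if every switchable set contains both
or neither of them. The next lemma shows that linked variables are strictly
more correlated than they would be on opposite sides of the fold.

\begin{lem}\label{lem:sign}
Let $(a,w)$ be ferromagnetic on $\F_q^n$ with $n\ge k$, and let $i,j\in P$ be
distinct. Then $K_{ij}>K_{j,\tau i}$ if $i$ and $j$ are linked, and
$K_{ij}=K_{j,\tau i}$ otherwise.
\end{lem}

\begin{proof}
Since $K$ is $\tau$-invariant,
\begin{equation}\label{eq:difference}
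 2(K_{ij}-K_{j,\tau i})=\E_{x\in C(G)}
 \bigl(b(x_i)-b(x_{\tau i})\bigr)\bigl(b(x_j)-b(x_{\tau j})\bigr)
 \prod_{l=1}^kw(x_l).
\end{equation}
For $u\in G$, define functions on $G$ by
\[
 M_u(y)=w(y)w(y+u),\qquad D_u(y)=\bigl(b(y)-b(y+u)\bigr)M_u(y),
\]
and let $H_u$ be the subgroup $\{\xi:\chi_\xi(u)=1\}$.

The Fourier coefficients of $J(y)+J(y+u)$ are
$(1+\chi_\xi(u))\widehat J(\xi)$. They are positive on $H_u$ and zero
elsewhere. Exponentiating, we see that the same is true of $\widehat{M_u}$.
The coefficients of $b(y)-b(y+u)$ are $(1-\chi_\xi(u))\widehat b(\xi)$, which
are zero on $H_u$ and positive elsewhere. Convolving with $\widehat{M_u}$, we
see that the same is true of $\widehat{D_u}$.

Parametrize $C(G)$ by~\eqref{eq:split}, and apply~\eqref{eq:poisson} to $B$ for
each fixed $d$. Then~\eqref{eq:difference} equals
\[
 \E_{d\in N(G)}\sum_{\xi\in B^\perp(G)}
 \widehat{D_{d_i}}(\xi_i)\widehat{D_{d_j}}(\xi_j)
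 \prod_{l\in P\setminus\{i,j\}}\widehat{M_{d_l}}(\xi_l)
 \prod_{l\in F}\widehat w(\xi_l).
\]
No term is negative. The term indexed by $(d,\xi)$ is positive exactly when
\begin{equation}\label{eq:parity}
 \bigl(\Tr(\xi_l\cdot d_l)\bigr)_{l\in P}=\one_{\{i,j\}}
 \qquad\text{in }\F_2^P.
\end{equation}

Let $T\subseteq\F_2^P$ be spanned by the vectors $(\Tr(\eta_le_l))_{l\in P}$
with $\eta\in B^\perp$ and $e\in N$. The left side of~\eqref{eq:parity} is an
arbitrary sum of $n$ such vectors, one for each coordinate of $G$. Since
$n\ge k$ and the zero vector is allowed, it ranges over all of $T$. Moreover,
$\one_S\in T^\perp$ if and only if $\Tr(\eta\cdot(\one_Se,0))=0$ for all
$\eta\in B^\perp$ and $e\in N$. As $B^\perp$ is an $\F_q$-subspace, this says
precisely that $S$ is switchable. Hence~\eqref{eq:parity} has a solution if and
only if $|S\cap\{i,j\}|$ is even for every switchable $S$, that is, if and only
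if $i$ and $j$ are linked.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Proposition~\ref{prop:suff}. For necessity, let $\mathcal F$ be
the set of all folds in case (a), and the set of stable folds in case (b).
Suppose that no composition of folding maps from $\mathcal F$ is constant, and
take $Y$ from Lemma~\ref{lem:equality}.

Generic assignments are dense when $n$ is large, so we may choose a generic
ferromagnetic pair $(a,w)$ with $n\ge k$. Write $K_{jl}=K_{jl}(a,w)$.
Proposition~\ref{prop:cut} gives $(\tau,P)\in\mathcal F$ and $i\in Y\cap P$ with
$\tau i\notin Y$ such that
\begin{equation}\label{eq:maximal}
 K_{ij}\le K_{i,\tau i}\qquad\text{for every }j\notin Y.
\end{equation}
Put $\delta_j=\one_Y(j)-\one_Y(\tau j)$. Then $\delta_i=1$ and
$\delta_{\tau j}=-\delta_j$.

Let $S$ be a switchable set with $i\notin S$. The fold $(\tau,P_S)$ has the same
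involution, so it belongs to $\mathcal F$. Applying~\eqref{eq:Kzero} to this
fold and to $(a^{\otimes m},w^{\otimes m})$, we obtain
\[
 \sum_{j\in P\setminus S}\delta_jK_{j,\tau i}^m
 -\sum_{j\in S}\delta_jK_{\tau j,\tau i}^m=0
 \qquad\text{for all }m\ge1.
\]
No $j\in S$ is linked to $i$. For these $j$, Lemma~\ref{lem:sign} gives
$K_{\tau j,\tau i}=K_{ij}=K_{j,\tau i}$. Therefore
\begin{equation}\label{eq:switch}
 \sum_{j\in P}(-1)^{\one_S(j)}\delta_jK_{j,\tau i}^m=0.
\end{equation}

Let $I$ be the set of elements of $P$ linked to $i$, including $i$ itself.
Average~\eqref{eq:switch} over the group of switchable sets that avoid $i$. An
element of $I$ lies in none of these sets. If $j\in P\setminus I$, then some
switchable set contains exactly one of $i,j$. Taking its complement in $P$ if
necessary, we may assume that it contains $j$. Thus $j$ lies in exactly half
of the sets in the group, and its term averages to zero. This leaves
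\[
 \sum_{j\in I}\delta_jK_{j,\tau i}^m=0\qquad\text{for all }m\ge1.
\]
Geometric sequences with distinct positive ratios are linearly independent.
Hence the $\delta_j$ with $j\in I$ and $K_{j,\tau i}=K_{i,\tau i}$ sum to zero.
Since $\delta_i=1$, one of these $j$ has $\delta_j=-1$. Then $j\notin Y$, and
$j\ne i$ is linked to $i$. Lemma~\ref{lem:sign} gives
\[
 K_{ij}>K_{j,\tau i}=K_{i,\tau i},
\]
which contradicts~\eqref{eq:maximal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
There are finitely many pairs $(\tau,P)$, and one can test whether a pair is a
fold on a basis of $C$. If some composition of folding maps is constant, then
any two variables can be merged. A shortest sequence merging them never
repeats an unordered pair, so its length is at most $\binom k2$. Merging two
elements of the current image at most $k-1$ times gives a constant composition
of length less than $k^3$. The same argument applies to stable folds.
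\end{proof}

\section{Two Examples}\label{sec:examples}

Both examples are valid for every $q$. The first shows that foldability cannot
be replaced by fold-transitivity in Theorem~\ref{thm:main}.

\begin{prop}
The system $x_1+x_2+x_3=0$, $x_4+x_5+x_6=0$ is stably fold-transitive but not
weakly norming.
\end{prop}

\begin{proof}
Every bijection between the two triples gives a stable fold with
$P=\{1,2,3\}$, and these involutions generate a transitive group. The functional
$t_L(|f|)^{1/6}$ coincides with the corresponding functional of the single
equation $x_1+x_2+x_3=0$. That equation has no fold: up to symmetry, a fold
would send the solution $(0,1,-1)$ to $(0,0,-1)$. Now apply
Corollary~\ref{cor:transitive}.
\end{proof}

The second illustrates the criterion in arbitrarily large rank. Its solutions
are the circulations on a complete directed graph.

\begin{prop}
For $r\ge3$, consider the system in the variables $x_{ij}$, with $i,j\in[r]$
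distinct, given by $\sum_{j\ne i}(x_{ij}-x_{ji})=0$ for all $i\in[r]$. This
system is weakly norming.
\end{prop}

\begin{proof}
Every symmetric array is a solution. Hence the reversal $(i,j)\mapsto(j,i)$,
together with $P=\{(i,j):i<j\}$, is a fold.

Next, for a transposition $\sigma=(a\ b)$, let $\tau(i,j)=(\sigma j,\sigma i)$.
This is an automorphism whose fixed points are $(a,b)$ and $(b,a)$. Let $P$
consist of $(a,j)$ and $(j,a)$ for all $j\notin\{a,b\}$, together with the pairs
$(j,l)$ with $j<l$ and $j,l\notin\{a,b\}$. Folding does not change the equation
at $a$. At $j\notin\{a,b\}$, the sum becomes
$(x_{ja}-x_{aj})+(x_{aj}-x_{ja})=0$. The equation at $b$ follows because the $r$
equations sum to zero. Thus $(\tau,P)$ is a fold.

On unordered pairs, its folding map sends $\{b,j\}$ to $\{a,j\}$ for $j\ne a$
and fixes all other pairs. Using $(a,b)=(1,r)$ and then $(a,b)=(2,r)$, we move
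every pair into $[r-1]$. Repeating this with $b=r-1,\dots,3$ moves every pair to
$\{1,2\}$, and the reversal fold then merges $(1,2)$ with $(2,1)$. The system is
therefore foldable, and Proposition~\ref{prop:suff} applies.
\end{proof}

\end{document}
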